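\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ub}{\bar U}
\numberwithin{equation}{section}

\begin{document}
\title{Prescribed singular sets of the 3D Navier--Stokes equations\\ at the Kolmogorov scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singular set of a Navier--Stokes flow with small viscosity $\nu$ that is stirred at unit scale. We construct one smooth periodic stirring motion with the following property. Let $X$ be any nonempty $C\sqrt\nu$-separated subset of the unit ball. There is an initial velocity of size $\nu^N$ in $H^N$, with $N$ arbitrary, such that if the fluid is stirred for a time $N\log(1/\nu)$ and then left alone, it blows up a fixed time later exactly on $X$. The force does not depend on $X$ and is bounded in every $C^k$ uniformly in $\nu$. Thus $c\nu^{-3/2}$ singular points can fill the ball at the Kolmogorov scale. The proof assumes a backward discretely self-similar singularity, whose existence has been announced by Alp\"oge and Buckmaster. Without this assumption we prove that the same stirring produces arbitrary smooth velocity patterns at the Kolmogorov scale.
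\end{abstract}

\section{Introduction}
This paper is about the system
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla\Pi=f,\qquad \Div u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\R^3$. If $u$ is smooth for $t<T_*$, we write $\mathcal S(T_*)$ for the set of $x$ such that $u$ is unbounded in $B_r(x)\times(T_*-r^2,T_*)$ for all small $r$.

Partial regularity theory bounds the singular set of a suitable weak solution from above. For $\nu=1$ and $f=0$, the main steps have been the following.
\begin{itemize}
\item Caffarelli, Kohn and Nirenberg \cite{CKN}: its one-dimensional parabolic Hausdorff measure is zero.
\item Robinson and Sadowski \cite{RS}, Kukavica \cite{Ku}: its upper box dimension is at most $5/3$ and $135/82$, respectively. Kukavica asked whether it is at most $1$.
\item He, Wang and Zhou \cite{HWZ}: new $\varepsilon$-regularity criteria at one scale, and the bound $2400/1903$.
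\item Wang and Yang \cite{WY}, Lu, Chi and Ren \cite{LCR}: the bounds $7/6$ and $15/13$.
\end{itemize}
Examples of singularities are very recent. OpenAI \cite{OAI} constructed a solution with a smooth force that blows up at a point; see also Lei and Ren \cite{LR1}. Alp\"oge and Buckmaster \cite{AB} have announced unforced Type I blow-up through a backward discretely self-similar profile. We use that announcement only in the following form.

\medskip\noindent
\textbf{(H)} \emph{There are $\lambda>1$, an orthogonal matrix $O$ and a smooth solution $U\not\equiv0$ of the unforced equations with $\nu=1$ on $\R^3\times(-\infty,0)$ such that}
\begin{equation}\label{H}
U(y,t)=\lambda O^TU(\lambda Oy,\lambda^2t),\qquad |U(y,t)|\le \frac{C}{|y|+\sqrt{-t}} .
\end{equation}

We ask how large the singular set can be at high Reynolds number, when the data and the force are smooth at unit scale. Rescaling the known examples says little about this. A copy of length $\ell$ has velocity of order $\nu/\ell$ and lives for a time $\ell^2/\nu$. Bounds in every $C^k$ then force $\ell\ge\nu^{o(1)}$, which gives $\nu^{-o(1)}$ copies in the unit ball and a waiting time $\nu^{-1+o(1)}$. By contrast, a flow with gradient of order one has Kolmogorov length $\sqrt\nu$, and the unit ball contains about $\nu^{-3/2}$ cells of this size. We show that all of them can be singular.

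In Section 2 we write down a smooth divergence-free field $\Ub(x,t)$, independent of $\nu$. It has compact support in $x$, has period $1$ in $t$, and vanishes near integer times. For a positive integer $T$ put
\begin{equation}\label{force}
f_{\nu,T}=\partial_t\Ub+\Ub\cdot\nabla\Ub-\nu\Delta\Ub\quad(0\le t\le T),\qquad f_{\nu,T}=0\quad(t\ge T).
\end{equation}
These forces are bounded in every $C^k$, uniformly in $T$ and $\nu\le1$. With $u_0=0$ the solution is laminar: it equals $\Ub$ until time $T$ and is zero afterwards.

\begin{theorem}\label{main}
Assume {\rm(H)}. There are constants $C_*,\tau_*>0$ such that the following holds for every integer $N\ge1$ and all sufficiently small $\nu$, depending on $N$. Let $T=\lceil N\log(1/\nu)\rceil$, and let $X\subset B_1$ be any nonempty set whose points are at least $C_*\sqrt\nu$ apart. Then there is a divergence-free Schwartz field $u_0$ with
$$\|u_0\|_{H^N}\le\nu^N$$
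such that the solution of \eqref{NS} with $f=f_{\nu,T}$ is smooth and has finite energy on $[0,T+\tau_*)$, and
$$\sup_{0\le t\le T}\|u(t)-\Ub(t)\|_{L^6}\le C_*\sqrt\nu,\qquad \mathcal S(T+\tau_*)=X .$$
\end{theorem}

Taking maximal separated subsets gives the following.

\begin{coro}\label{cor}
Assume {\rm(H)}. Among the solutions of Theorem \ref{main} there are some with at least $c\nu^{-3/2}$ singular points at the first singular time. Every nonempty compact subset of $B_1$ is a Hausdorff limit, as $\nu\to0$, of their singular sets.
\end{coro}

\begin{remark}
Suppose that the singular sets of these flows can be covered by $C(\nu)r^{-s}$ balls of radius $r$, for all $r<1$. Then $C(\nu)\ge c\nu^{-(3-s)/2}$. So no dimension estimate with exponent below $3$ is uniform in the viscosity, and above the Kolmogorov length the singular set obeys no geometric restriction at all.
\end{remark}

\begin{remark}
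The logarithmic stirring time is optimal. As in \cite{Co}, $w=u-\Ub$ satisfies $\frac{d}{dt}\|w\|_{H^3}\le C\|w\|_{H^3}+C\|w\|^2_{H^3}$ uniformly in $\nu$. If $\|u_0\|_{H^3}\le\nu^3$ and $T\le c\log(1/\nu)$, then $\|u(T)\|_{H^3}\le\nu^2$, and $u$ is globally smooth by small data theory.
\end{remark}

\begin{remark}
We do not settle Kukavica's question, since for each fixed $\nu$ our singular sets are finite. The singularities form after the force has stopped, but the force is needed during the stirring. Finally, Theorem \ref{main} is conditional on (H). We have not checked the announcement \cite{AB}, and according to \cite{LR2} its numerical certificate was still to be released.
\end{remark}

The main step does not use (H).

\begin{theorem}\label{control}
Let $\eta>0$, and let $\mathcal V$ be a compact subset of a finite-dimensional space of divergence-free fields in $C_c^\infty(\R^3)$. There are $d_0,\mu,\tau,C>0$ such that the following holds for every integer $N\ge1$ and all sufficiently small $\nu$, depending on $N$. Put $\ell=\sqrt{\nu/\mu}$ and $T=\lceil N\log(1/\nu)\rceil$, and let the points of $X\subset B_1$ be at least $d_0\ell$ apart. For every $\mathbf V=(V_x)\in\mathcal V^X$ there is a divergence-free Schwartz field $u_0$ with $\|u_0\|_{H^N}\le\nu^N$ such that the solution of \eqref{NS} with $f=f_{\nu,T}$ is smooth on $[0,T+\tau]$, satisfies $\|u-\Ub\|_{L^6}\le C\sqrt\nu$ on $[0,T]$, and
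\begin{equation}\label{target}
\sup_y\Big|\frac{\ell}{\nu}\,u(\ell y,T+\tau)-\sum_{x\in X}V_x(y-x/\ell)\Big|\le\eta .
\end{equation}
Moreover $u(T+\tau)\in L^\infty$ depends continuously on $\mathbf V$.
\end{theorem}

The proof has three stages. First, the stirring amplifies two families of waves of wavelength about $\sqrt\nu$. Such waves in linear flows are classical \cite{CC,Ba,FV}. Their amplification drives the forced Euler blow-up of \cite{CM}, and the use of amplified waves to supply a Reynolds stress is central to \cite{OAI}. Our stirring is designed so that both families grow at almost the largest rate allowed by an $L^6$ estimate. Twice their rate then exceeds the rate of any error, so the nonlinear terms can be handled in one step. Comparisons of this kind are familiar in nonlinear instability \cite{GS,Gr}.

Second, once the stirring stops, the waves decay and their Reynolds stress leaves behind a prescribed field. This transfer from high to low frequencies comes from \cite{BP,CP}.

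Third, many copies of $U$ can be glued, uniformly in their number, after adjusting finitely many parameters for each copy. Brouwer's theorem then selects the data. Blow-up at prescribed points goes back to Merle \cite{Me} for the Schr\"odinger equation, and our spectral argument is in the spirit of \cite{JS}.

Section 2 constructs $\Ub$ and collects linear estimates. Theorem \ref{control} is proved in Section 3 and Theorem \ref{main} in Section 4.

\medskip\noindent
\textbf{Notations.} We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\Div F)_i=\partial_jF_{ij}$, and $\PP$ is the Leray projection. For a matrix $A$, $\kappa(A)$ is the largest eigenvalue of $-\frac12(A+A^T)$. For $j\in\{1,2\}$ we put $j'=3-j$. Smooth solutions belong to every $H^k$. We use freely their local existence and continuous dependence on the data, and the fact that they continue while their $L^6$ or $L^\infty$ norm stays bounded \cite{Le}.

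\section{Preliminaries}
Given an initial time $t_0$, put
$$B(a,b)(t)=-\int_{t_0}^te^{(t-s)\Delta}\PP\Div(a\otimes b)(s)\,ds .$$
The kernel of $e^{t\Delta}\PP\Div$ is bounded by $C(\sqrt t+|y|)^{-4}$, so its $L^1$ norm is at most $Ct^{-1/2}$.

Let $A(t)$ be a trace-free matrix, and let $\dot F=AF$, $F(0)=I$. A wave $a(t)e^{ik(t)\cdot y}$ with $a\perp k$ solves the Euler equations linearized at $A(t)y$ when
\begin{equation}\label{kelvin}
k(t)=F(t)^{-T}\xi,\qquad \dot a=-Aa+2|k|^{-2}(k\cdot Aa)\,k .
\end{equation}
Let $\Phi(t,s,\xi)$ be the solution operator of \eqref{kelvin}, preceded by the orthogonal projection onto $k(s)^\perp$. It is smooth, even and homogeneous of degree $0$ in $\xi\neq0$. Since $\frac{d}{dt}|a|^2=-2a\cdot Aa$, its norm is at most $\exp\int_s^t\kappa(A)$ for $t\ge s$.

\begin{lemma}\label{pump}
For each $\alpha>0$ there is a smooth $1$-periodic trace-free $A(t)$, vanishing near integer times, with $F(1)=I$ and
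$$\int_0^1\kappa(A)\,dt=3\alpha,\qquad \int_0^1|\curl(Ay)|\,dt=2\pi,\qquad \int_0^1|A|\,dt\le4\alpha+\pi .$$
For $j=1,2$, the restriction of $\Phi(1,0,e_{j'})$ to $e_{j'}^\perp$ has the eigenvalues $e^{\pm3\alpha}$, and $\Phi(1,0,e_{j'})e_j=e^{3\alpha}e_j$.
\end{lemma}

\begin{proof}
Take $A=Q(S+\Omega\times)Q^T$, where $\dot Q=Q(\Omega\times)$, $Q(0)=I$, and $S$ is diagonal. Then $F=Q\exp\int_0^tS$. Let $D_0=\operatorname{diag}(-1,-1,2)$. We perform six steps on disjoint subintervals of $(0,1)$. In each step exactly one of $S,\Omega$ is active, and it is a fixed matrix or vector times a nonnegative bump function. The time integrals are, in order,
$$\textstyle\int S=\alpha D_0,\quad \int\Omega=\frac\pi4e_1,\quad \int\Omega=\frac\pi4e_2,\quad \int S=-\alpha D_0,\quad \int\Omega=-\frac\pi4e_2,\quad \int\Omega=-\frac\pi4e_1 .$$
Then $Q(1)=F(1)=I$, and the three integrals are as stated.

The vectors $\tilde k=Q^Tk$ and $\tilde a=Q^Ta$ satisfy $\dot{\tilde k}=-S\tilde k$ and $\dot{\tilde a}=-S\tilde a-2\Omega\times\tilde a+c(t)\tilde k$, where $c(t)$ keeps $\tilde a\perp\tilde k$. If $\xi=e_{j'}$, then $\tilde k$ stays parallel to $e_{j'}$. In a strain step we therefore have $\dot{\tilde a}=-S\tilde a$. A rotation step about $e_j$ leaves $\tilde a$ unchanged, and one about $e_{j'}$ through $\pm\pi/4$ turns $\tilde a$ about $e_{j'}$ through $\mp\pi/2$.

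So $e_j$ is multiplied by $e^{\alpha}$, turned to the vertical, multiplied by $e^{2\alpha}$, and turned back. In the same way $e_3$ is multiplied by $e^{-2\alpha}e^{-\alpha}$.
\end{proof}

Let $C_P\ge1$ be the norm of $\PP$ on $L^6$. From now on we fix
$$\alpha=4\pi C_P,\qquad \sigma=5\alpha/2,\qquad R_0=7\max_t|F(t)| .$$

\begin{lemma}\label{stir}
There is a smooth divergence-free $\Ub$ with compact support in $x$, which is $1$-periodic in $t$, vanishes near integer times, equals $A(t)x$ for $|x|\le R_0$, and satisfies
\begin{equation}\label{rate}
\int_0^1\bar\kappa\,dt\le4\alpha,\qquad \bar\kappa(t):=\sup_x\kappa(\nabla\Ub)+C_P\|\curl\Ub\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
A cutoff that varies slowly in $\log|x|$ gives $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R_0}$, and $|x||\nabla\zeta|+|x|^2|\nabla^2\zeta|\le\varepsilon$. Put $\Ub=\frac13\curl(\zeta\,(Ax)\times x)$. Then $\nabla\Ub=\zeta A+O(\varepsilon|A|)$, so $\int_0^1\bar\kappa\le3\alpha+2\pi C_P+C\varepsilon$. This is at most $4\alpha$ for small $\varepsilon$.
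\end{proof}

For a field $w$ write $w^\sharp(y,t)=w(F(t)y,t)$, and put
$$\mathcal L_\mu w=\partial_tw+Ay\cdot\nabla w+Aw-\mu\Delta w .$$

\begin{lemma}\label{kernel}
The divergence-free solution of $\mathcal L_\mu Z+\nabla q=-\Div G$, $Z(t_0)=0$, is $Z^\sharp(t)=\int_{t_0}^t\mathcal K(t,s)*G^\sharp(s)\,ds$, where
$$|\nabla^i\mathcal K(y,t,s)|\le C_i\,e^{4\alpha(t-s)}\big(\sqrt{\mu(t-s)}+|y|\big)^{-4-i}$$
and $C_i$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
By \eqref{kelvin}, the symbol of $\mathcal K$ is $\widehat G\mapsto-i\Phi(t,s,\xi)\,\widehat Gk(s)\exp(-\mu\int_s^t|k|^2)$. The operator $\Phi(t,s,\xi)$ is a product of at most $t-s+2$ factors. Each has norm at most $e^{3\alpha}$ and bounded derivatives on $|\xi|=1$. Hence $|\partial^\gamma_\xi\Phi|\le C_\gamma(1+t-s)^{|\gamma|}e^{3\alpha(t-s)}|\xi|^{-|\gamma|}$.

Since $F$ is periodic, $\int_s^t|k|^2$ is a quadratic form comparable to $(t-s)|\xi|^2$. Integrating by parts on the shell $|\xi|\sim2^n$, we see that this shell contributes at most
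$$Ce^{4\alpha(t-s)}\,2^{(4+i)n}(1+2^n|y|)^{-5-i}e^{-c\mu(t-s)4^n}$$
to $|\nabla^i\mathcal K|$. Summing over $n\in\mathbb Z$ gives the bound.
\end{proof}

To remove the pressure from $L^6$ estimates we use the magnetization variable \cite{Os}.

\begin{lemma}\label{magnet}
Let $b$ be smooth, divergence-free and compactly supported in space. Suppose that $z$ is a smooth divergence-free solution of $\partial_tz+b\cdot\nabla z+z\cdot\nabla b-\mu\Delta z+\nabla q=G$ with $z(t_0)=0$. Let $m$ solve
$$\partial_tm+b\cdot\nabla m+(\nabla b)^Tm-\mu\Delta m=G-(\curl b)\times z,\qquad m(t_0)=0 .$$
Then $z=\PP m$.
\end{lemma}

\begin{proof}
We have $z\cdot\nabla b=(\nabla b)^Tz+(\curl b)\times z$ and $b\cdot\nabla\nabla\phi+(\nabla b)^T\nabla\phi=\nabla(b\cdot\nabla\phi)$. So $z'=z-\PP m$ solves $\partial_tz'+\PP(b\cdot\nabla z'+(\nabla b)^Tz')=\mu\Delta z'$ with zero data. The $L^2$ estimate gives $z'=0$.
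\end{proof}

\section{Proof of Theorem \ref{control}}
The parameters will be chosen in the order $d_0$, $K$, $\mu$, $\nu$. Put $L=1/\ell$ and $y_x=x/\ell\in B_L$. Constants may depend on $\mathcal V$ and $\eta$, but never on $X$, $\mathbf V$, $L$ or $T$.

We begin by writing the target as the divergence of a stress. Choose a real even $\psi\in C_c^\infty(\{\xi_1\xi_2\xi_3\ne0\})$ such that $\|V-\psi(D)V\|_\infty\le\eta/4$ for all $V\in\mathcal V$. This is possible because the Fourier transforms form a compact subset of $L^1$. Define real Schwartz functions $\rho_1[V],\rho_2[V]$ by
$$\widehat{\rho_j[V]}=i\psi(\xi)\big(\widehat V_j/\xi_j-\widehat V_3/\xi_3\big).$$
The field $-\sum_j\partial_j\rho_j[V]\,e_j$ has Fourier transform $\psi(\widehat V-\xi\widehat V_3/\xi_3)$. Its Leray projection is therefore $\psi(D)V$.

Let $\rho_j=\sum_{x\in X}\rho_j[V_x](\cdot-y_x)$. For $d_0\ge1$, all derivatives of $\rho_j$ are uniformly bounded. Fix $M\ge1+\sup|\rho_j|$, independent of $X$ and $\mathbf V$. Fix also $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Set
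$$\chi_L=\chi(\cdot/L),\qquad a_j=\chi_L\sqrt{M+\rho_j},\qquad G_j=-\PP\Div(a_j^2\,e_j\otimes e_j).$$
All derivatives of $a_j$ are uniformly bounded, and $a_j^2=\rho_j+M\chi_L^2-(1-\chi_L^2)\rho_j$.

The second term contributes $O(1/L)$ to $G_j$ in $C^2$, by scaling. So does the third, which is $O(1/L)$ in $H^5$. The first contributes a sum of translates of Schwartz fields. Choosing $d_0$ large, we obtain
\begin{equation}\label{G}
\|G_j\|_{C^2}\le C,\qquad \Big\|G_1+G_2-\sum_{x\in X}V_x(\cdot-y_x)\Big\|_\infty\le\frac\eta2+\frac CL .
\end{equation}

Next we place the envelopes $a_j$ on growing waves. By Lemma \ref{pump}, for $\xi$ near $\pm e_{j'}$ the map $\Phi(1,0,\xi)$ has a simple real eigenvalue $\Lambda(\xi)\ge e^{11\alpha/4}$. Let $b_j\in C_c^\infty(\R^3;\R^3)$ be even and supported in such a neighbourhood, within $\{|\xi|>3/4\}$. We require that $b_j(\xi)\perp\xi$ lie in the corresponding eigenspace and that $b_j(\pm e_{j'})=e_j$. For large $K$ put $K_1=K$, $K_2=K^4$ and
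\begin{equation}\label{waves}
v^0=v_1^0+v_2^0,\qquad v_j^0=2K_j\,b_j(D/K_j)\big[a_j\cos(K_jy_{j'})\big].
\end{equation}
This is a real divergence-free Schwartz field.

\begin{prop}\label{kick}
Let $K$ be large. Let $v$ be the smooth solution of the unforced equations with viscosity $1$ and datum $v^0+e'+e''$, where $\|e'\|_\infty+\|e''\|_6\le1/K$. Then $v$ exists on $[0,1/K]$, and
$$\|v(1/K)-G_1-G_2\|_\infty\le CK^{-1/4},$$
with $C$ independent of $K$.
\end{prop}

\begin{proof}
Let $h_j=e^{t\Delta}v_j^0$ and $h=h_1+h_2$. The inverse Fourier transform of $b_j(\xi)e^{-K_j^2t|\xi|^2}$ has first absolute moment at most $Ce^{-K_j^2t/2}$. Freezing $a_j$ in the convolution, we get, uniformly in $y$,
$$h_j=2K_je^{-K_j^2t}a_j\cos(K_jy_{j'})\,e_j+O(e^{-K_j^2t/2}).$$
Since $j\neq j'$,
$$2K_j\,\partial_j(a_j^2)\cos(2K_jy_{j'})=\partial_{j'}\big[\partial_j(a_j^2)\sin(2K_jy_{j'})\big]-\partial_j\big[\partial_{j'}(a_j^2)\sin(2K_jy_{j'})\big].$$
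It follows that
\begin{gather*}
\Div(h\otimes h)=\sum_j2K_j^2e^{-2K_j^2t}\Div(a_j^2e_j\otimes e_j)+\Div\mathcal E,\\
|\mathcal E|\le C\sum_jK_je^{-K_j^2t/2}+CK_1K_2e^{-K_2^2t/2}.
\end{gather*}
The first sum generates the field
$$g(t)=\sum_j\int_0^t2K_j^2e^{-2K_j^2s}e^{(t-s)\Delta}G_j\,ds .$$
By \eqref{G}, $|g|\le C$ and $\|g(1/K)-G_1-G_2\|_\infty\le C/K$.

Write $v=h+g+r$ and $\varrho(t)=t^{1/4}\|r(t)\|_\infty$, for $t\le1/K$. In the Duhamel formula for $r$, consider first the terms that do not contain $r$. They come from $e'+e''$, $\mathcal E$, $h\otimes g$, $g\otimes h$ and $g\otimes g$. We have $t^{1/4}\|e^{t\Delta}(e'+e'')\|_\infty\le C/K$ and
$$t^{1/4}\int_0^t(t-s)^{-1/2}e^{-K_j^2s/2}\,ds\le CK_j^{-3/2}.$$
So these terms contribute at most $C(K^{-1}+K_1^{-1/2}+K_1K_2^{-1/2}+K^{-3/4})\le CK^{-1/2}$ to $\varrho$.

With $\gamma(s)=\sqrt s\,(\|h\|_\infty+\|g\|_\infty+\|r\|_\infty)$, H\"older's inequality for the measure $ds/s$ gives
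$$\varrho(t)\le CK^{-1/2}+C\int_0^t\frac{t^{1/4}s^{1/4}}{(t-s)^{1/2}}\,\gamma\varrho\,\frac{ds}s\le CK^{-1/2}+C\Big(\int_0^t\gamma^3\varrho^3\,\frac{ds}s\Big)^{1/3}.$$
As long as $\varrho\le1$, we have $\gamma\le C\sum_jK_j\sqrt s\,e^{-K_j^2s/2}+Cs^{1/4}$. Hence $\int_0^t\gamma^3\,ds/s\le C$, independently of $K$. Gronwall's inequality for $\varrho^3$ gives $\varrho\le CK^{-1/2}$.

For large $K$ this improves the assumption $\varrho\le1$, so the solution continues to $t=1/K$. At that time $\|r\|_\infty\le CK^{-1/4}$ and $\|h\|_\infty\le CK^4e^{-K/2}$.
\end{proof}

Fix $K$ so large that the error in Proposition \ref{kick} is at most $\eta/4$. Constants may now depend on $K$. They do not depend on $\mu$ unless this is indicated.

\begin{prop}\label{amplify}
Let $\mu$ be sufficiently small. For every $N$ and all sufficiently small $\nu$ there is a divergence-free Schwartz field $u_0$, with $\|u_0\|_{H^N}\le\nu^N$ and depending continuously on $\mathbf V$ in every $H^k$, for which the following holds. The solution of \eqref{NS} with $f=f_{\nu,T}$ is smooth on $[0,T]$, satisfies $\|u-\Ub\|_6\le C\ell$ there, and
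$$\frac\ell\nu\,u(\ell y,T)=v^0+e'+e'',\qquad \|e'\|_\infty\le C\mu^{1/2},\qquad \|e''\|_6\le C_\mu L^{-1/2}.$$
\end{prop}

\begin{proof}
For $-T\le t\le0$ put $w(y,t)=L(u-\Ub)(y/L,t+T)$ and $\Ub_L(y,t)=L\Ub(y/L,t)$. Then
\begin{equation}\label{w}
\partial_tw+\Ub_L\cdot\nabla w+w\cdot\nabla\Ub_L-\mu\Delta w+\nabla q=-\Div(w\otimes w),
\end{equation}
and $(\ell/\nu)u(\ell y,T)=w(y,0)/\mu$. Let $\delta(y)=1+\operatorname{dist}(y,B_{3L})$. We construct $w$ as a sum $W+Z+z$.

\emph{Step 1: the linear wave.} Let $W$ solve $\mathcal L_\mu W+\nabla q=0$ for $t\le0$, with $W(0)=\mu v^0$. Explicitly,
$$W^\sharp(t)=\sum_j2\mu K_j\,n_j(D,t)\big[a_j\cos(K_jy_{j'})\big],\qquad n_j(\xi,t)=e^{\mu\int_t^0|k|^2}\,\Phi(t,0,\xi)\,b_j(\xi/K_j).$$
If $t=-n+s$ with $n\in\mathbb N$ and $0\le s<1$, then $\Phi(t,0,\xi)b_j=\Lambda(\xi)^{-n}\Phi(s,0,\xi)b_j$. Take $\mu$ so small that $\mu|k|^2\le\alpha/8$ on the support of $n_j$. Then
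$$|\partial_\xi^\gamma n_j|\le C_\gamma(1+|t|)^{|\gamma|}e^{21\alpha t/8}\le C'_\gamma e^{\sigma t}.$$
The symbols $n_j$ have a fixed compact support, and $a_j$ is supported in $B_{3L}$. Hence, for all $i$ and $n$,
\begin{equation}\label{Wbound}
|\nabla^iW^\sharp|\le C_{i,n}\,\mu\,e^{\sigma t}\delta^{-n}.
\end{equation}
We choose $w(-T)=W(-T)$, that is, $u_0(x)=\ell W(x/\ell,-T)$. By \eqref{Wbound}, $\|u_0\|_{H^N}\le C_N\ell^{1-N}e^{-\sigma T}$. Since $\sigma>2$, this is at most $\nu^N$ for small $\nu$. The datum depends continuously on $a_1,a_2$, and so on $\mathbf V$.

\emph{Step 2: the nonlinear correction in the linear flow.} Define a cutoff $\theta$ by $\theta^\sharp=\chi_{2L}$. We solve
$$\mathcal L_\mu Z+\nabla q=-\Div(\theta\,w_0\otimes w_0),\qquad w_0=W+Z,\qquad Z(-T)=0,$$
in the norm $\|Z\|_*=\sup e^{-\sigma t}\delta^{1/2}|Z^\sharp|$. Note that $\delta(y)\le\delta(y')(1+|y-y'|)$. By Lemma \ref{kernel},
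$$\int|\mathcal K(y,t,s)|(1+|y|)^{1/2}dy\le C\mu^{-1/2}e^{4\alpha(t-s)}\big(1+(t-s)^{-1/2}\big).$$
Because $2\sigma>4\alpha$, the response to a source $\theta\,a\otimes b$ is at most $C\mu^{-1/2}\|a\|_*\|b\|_*\,e^{2\sigma t}\delta^{-1/2}$, uniformly in $T$. Also $\|W\|_*\le C\mu$. For small $\mu$ the contraction principle gives a solution, which is smooth by parabolic regularity, with
\begin{equation}\label{Zbound}
|Z^\sharp|\le C\mu^{3/2}e^{2\sigma t}\delta^{-1/2},\qquad |\nabla^iZ^\sharp|\le C_ie^{2\sigma t}L^3|y|^{-4-i}\quad\text{for }|y|\ge7L .
\end{equation}
The second bound holds because $\theta^\sharp$ is supported in $B_{6L}$.

\emph{Step 3: the true flow.} Let $z=w-w_0$, on the interval where the smooth solution $w$ exists. Put $D_L=\Ub_L-Ay$. Then $z(-T)=0$, and $z$ solves \eqref{w} with the right side replaced by $g-\Div H$, where
\begin{gather*}
g=-D_L\cdot\nabla w_0-w_0\cdot\nabla D_L,\qquad H=H_0+w_0\otimes z+z\otimes w_0+z\otimes z,\\
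H_0=(1-\theta)\,w_0\otimes w_0 .
\end{gather*}
We have $|D_L|\le C|y|$ and $|\nabla D_L|\le C$. Moreover $D_L^\sharp=0$ on $B_{7L}$ and $H_0^\sharp=0$ on $B_{4L}$. So \eqref{Wbound} and \eqref{Zbound} give, for every $n$,
\begin{equation}\label{errors}
\|g\|_6+\|H_0\|_6\le CL^{-1/2}e^{2\sigma t}+C_nL^{-n}e^{\sigma t},\qquad \|w_0\|_\infty\le C\mu .
\end{equation}

Take $m$ from Lemma \ref{magnet} with $b=\Ub_L$, so that $z=\PP m$. Put $\Theta=\|m\|_6$ and $\mathcal D=\int|m|^4|\nabla m|^2$. Testing the equation for $m$ with $|m|^4m$ yields
$$\frac16\frac{d}{dt}\Theta^6+\frac\mu2\mathcal D\le\bar\kappa\,\Theta^6+\|g\|_6\Theta^5+\frac C\mu\int|H|^2|m|^4 .$$
Since $\PP$ is bounded on $L^6$ and $L^8$, the last integral is at most $C(\|H_0\|_6^2\Theta^4+\mu^2\Theta^6+\|m\|_8^8)$. By the H\"older and Sobolev inequalities,
$$\|m\|_8^8\le\Theta^5\|m\|_{18}^3\le C\Theta^5\mathcal D^{1/2}.$$
After absorbing $\mathcal D$ we find
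$$\frac{d}{dt}\Theta^2\le\Big(2\bar\kappa+\frac12+C\mu+C\mu^{-3}\Theta^4\Big)\Theta^2+2\|g\|_6^2+\frac C\mu\|H_0\|_6^2 .$$

If $\mu$ is small, the bracket is at most $2\bar\kappa+1$ as long as $\Theta\le\mu$. We now use \eqref{rate}, \eqref{errors} and the inequality $8\alpha+1<4\sigma$ to get
$$\Theta^2\le C_\mu L^{-1}+C_{\mu,n}L^{-2n}e^{10\alpha T}.$$
Here $L^2=\mu/\nu$ and $e^{10\alpha T}\le C\nu^{-10\alpha N}$. Take $n>10\alpha N+1$ and then $\nu$ small. We obtain $\Theta\le C_\mu L^{-1/2}<\mu/2$.

By continuity this bound persists, and $w$ remains smooth up to $t=0$. Since $\|w_0\|_6\le CL^{1/2}$, we have $\|u-\Ub\|_6=\ell^{3/2}\|w\|_6\le C\ell$. Finally set $e'=Z(0)/\mu$ and $e''=z(0)/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Fix $\mu$ so that Proposition \ref{amplify} applies and $\|e'\|_\infty\le1/(2K)$. For small $\nu$ we also have $\|e''\|_6\le1/(2K)$. The function $v(y,s)=(\ell/\nu)u(\ell y,T+s/\mu)$ solves the unforced equations with viscosity $1$ for $s\ge0$. Proposition \ref{kick} and \eqref{G} give \eqref{target} with $\tau=1/(K\mu)$, once $C/L\le\eta/4$. The solution is smooth on $[0,T+\tau]$ for every $\mathbf V$, so it depends continuously on $\mathbf V$.
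\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we assume (H). Until the last proof the viscosity is $1$ and the initial time is $-1$. The decay in \eqref{H} excludes the parasitic solutions of \cite{KNSS}, so $U=e^{(t+1)\Delta}U(-1)+B(U,U)$.

For $0<\beta<1/2$, let $Y$ be the space of continuous fields on $\R^3\times[-1,0)$ with finite norm $\|v\|_Y=\sup_t(-t)^\beta\|v(t)\|_\infty$. Put $\mathcal T_av=B(a,v)+B(v,a)$. Since $\int_{-1}^t(t-s)^{-1/2}(-s)^{-1/2-\beta}ds\le C(-t)^{-\beta}$, we have
\begin{equation}\label{bil}
\|\mathcal T_av\|_Y\le C\sup_t\sqrt{-t}\,\|a(t)\|_\infty\,\|v\|_Y,\qquad \|B(v,v')\|_Y\le C_1\|v\|_Y\|v'\|_Y .
\end{equation}

Let $\mathcal X$ be the space of continuous divergence-free fields that vanish at infinity, with the sup norm. Smooth compactly supported fields are dense in $\mathcal X$. Indeed, after mollification, $\phi\in\mathcal X$ is the curl of $\int_0^1s\,\phi(sy)\times y\,ds=o(|y|)$, and this potential can be cut off.

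\begin{lemma}\label{one}
There are $\beta\in(0,1/2)$, a finite-dimensional space $E\subset\mathcal X\cap C_c^\infty$ and a bounded linear map $g\mapsto(c,h)$ from $Y$ to $E\times Y$ such that
\begin{equation}\label{lin}
h=e^{(t+1)\Delta}c+\mathcal T_U(g+h).
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\mathcal X$ and $g\in Y$, the linear Volterra equation \eqref{lin} has a unique solution $h\in C([-1,0);\mathcal X)$. Put
$$t_n=-\lambda^{-2n},\qquad (\mathcal R\phi)(y)=\lambda^{-1}O\phi(O^Ty/\lambda),\qquad \phi_n=\mathcal R^nh(t_n).$$
By \eqref{H}, rescaling turns the equation on $[t_n,t_{n+1}]$ into the same equation on $[t_0,t_1]$. Therefore
$$\phi_{n+1}=\mathcal M\phi_n+r_n,\qquad \|r_n\|_\infty\le C\lambda^{(2\beta-1)n}\|g\|_Y ,$$
where $\mathcal M\phi$ is the value of $\phi_1$ for $c=\phi$ and $g=0$.

The operator $\mathcal M$ is the sum of $\mathcal Re^{(t_1+1)\Delta}$, whose norm is at most $1/\lambda$, and a Duhamel term. That term maps bounded sets to sets that are bounded in $C^{1/2}$. Because $U$ decays, these sets also vanish uniformly at infinity. So the Duhamel term is compact. It follows that the spectrum of $\mathcal M$ in $\{|z|>1/\lambda\}$ consists of isolated eigenvalues of finite multiplicity.

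Choose $\beta$ so that the circle of radius $\vartheta=\lambda^{2\beta-1}$ misses the spectrum. Let $P_+$ be the finite-rank spectral projection for the exterior of this circle, and let $\mathcal M_+$ be the restriction of $\mathcal M$ to its range. By density there is $E\subset\mathcal X\cap C_c^\infty$ that $P_+$ maps bijectively onto this range.

The $r_n$ do not depend on $c$, so we may define $c\in E$ by
$$P_+c=-\sum_{n\ge0}\mathcal M_+^{-n-1}P_+r_n .$$
Then
$$P_+\phi_n=-\sum_{i\ge n}\mathcal M_+^{n-i-1}P_+r_i,\qquad (I-P_+)\phi_n=(I-P_+)\Big(\mathcal M^nc+\sum_{i<n}\mathcal M^{n-i-1}r_i\Big).$$
Both are bounded by $C\vartheta^n\|g\|_Y$. Undoing the scaling gives $\|h(t)\|_\infty\le C\lambda^{2\beta n}\|g\|_Y$ on $[t_n,t_{n+1}]$, as required.
\end{proof}

We give $E$ the sup norm and denote its closed unit ball by $E_1$.

\begin{prop}\label{many}
There are $\eta,d>0$ and $\varphi\in\mathcal X\cap C_c^\infty$ with the following property. Let $y_1,\dots,y_J$ be at least $d$ apart, with $J\ge1$ arbitrary. There is a continuous map $e\mapsto(c_i(e))\in E_1^J$, defined on $\{e\in\mathcal X:\|e\|_\infty\le\eta\}$, such that the unforced equations with datum
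\begin{equation}\label{datum}
e+\sum_i\big(\varphi+c_i(e)\big)(\cdot-y_i)
\end{equation}
at time $-1$ have a mild solution that is bounded on $[-1,t]$ for each $t<0$. If $e$ lies in every $H^k$, this solution is smooth and $\mathcal S(0)=\{y_1,\dots,y_J\}$.
\end{prop}

\begin{proof}
Let $R$ be large and $d\gg R$. Put $V=\chi_RU$, so that $\|U-V\|_\infty\le C/R$. Let $U_i,V_i$ be the translates of $U,V$ to $y_i$, and put $\bar V=\sum V_i$. The $V_i$ have disjoint supports. We write $\bar c=\sum c_i(\cdot-y_i)$. All constants are independent of $J$, and only those marked $C_R$ depend on $R$. We shall use that $\sum|y-y_i|^{-4}\le Cd^{-4}$ when the sum is over those $i$ with $|y-y_i|\ge d/2$.

\emph{The linear problem.} Given $g\in Y$, apply Lemma \ref{one} at each $y_i$ to obtain $(c_i,\tilde h_i)$. Set
$$h_i=e^{(t+1)\Delta}c_i(\cdot-y_i)+\mathcal T_{V_i}(g+\tilde h_i).$$
By \eqref{bil}, $\|h_i-\tilde h_i\|_Y\le CR^{-1}\|g\|_Y$. The functions $c_i$ and $V_i$ have compact support, and $\int_{-1}^0(-s)^{-1/2-\beta}ds<\infty$. So the kernel bound gives
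$$|h_i|\le C_R|y-y_i|^{-4}\|g\|_Y\qquad\text{for }|y-y_i|\ge d/2 .$$
Thus $v=g+\sum h_i$ satisfies $\|v\|_Y\le(C+C_Rd^{-4})\|g\|_Y$ and
$$v-e^{(t+1)\Delta}\bar c-\mathcal T_{\bar V}v=g+\sum_i\mathcal T_{V_i}\Big(\tilde h_i-h_i-\sum_{j\ne i}h_j\Big).$$
The supports are disjoint, so the last sum has norm at most $(CR^{-1}+C_Rd^{-4})\|g\|_Y$. This is at most $\frac12\|g\|_Y$ for large $R$ and $d\ge d(R)$. A Neumann series now gives a linear map $g\mapsto((c_i),v)$ with
\begin{equation}\label{inverse}
v=g+e^{(t+1)\Delta}\bar c+\mathcal T_{\bar V}v,\qquad \|v\|_Y+\max_i\|c_i\|_\infty\le C_0\|g\|_Y .
\end{equation}
Here $C_0$ is independent of $R$, $d$ and $J$.

\emph{The nonlinear problem.} Fix $\eta$ with $3C_0\eta\le1$ and $18C_1C_0^2\eta\le1$. Choose $\varphi\in\mathcal X\cap C_c^\infty$ with $\|\varphi-U(-1)\|_\infty\le1/R$, and put $H=e^{(t+1)\Delta}\varphi+B(V,V)$. Since $|U\otimes U-V\otimes V|\le CR^{-2}$, we have $\|H-V\|_\infty\le C/R$. For large $|y|$ we also have $|H|\le C_R|y|^{-4}$. Hence
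$$g_0=\sum_i(H-V)(\cdot-y_i)\quad\text{satisfies}\quad\|g_0\|_Y\le CR^{-1}+C_Rd^{-4}.$$
Fix $R$ and then $d$ so that this is at most $\eta$.

The field $u=\bar V+v$ is a mild solution with datum \eqref{datum} exactly when the equation in \eqref{inverse} holds with
$$g=g_0+e^{(t+1)\Delta}e+B(v,v).$$
By \eqref{bil} and the choice of $\eta$, this defines a contraction on $\{\|v\|_Y\le3C_0\eta\}$. Its fixed point and the associated $c_i\in E_1$ depend continuously on $e$. If $e$ lies in every $H^k$, then $u$ is the smooth finite energy solution, by uniqueness of bounded mild solutions.

\emph{The singular set.} Pick $(y_0,s_0)$ with $U(y_0,s_0)\ne0$. At the points $(y_i+\lambda^{-n}O^{-n}y_0,\lambda^{-2n}s_0)$ we have $|U_i|=\lambda^n|U(y_0,s_0)|$, while $|v|\le C\lambda^{2\beta n}$. So each $y_i$ is singular.

Near any other point, $|u|\le C(-t)^{-b}$ with $b=\beta<1/2$. In Duhamel's formula, the sources outside this neighbourhood give a bounded contribution on a smaller one, because the energy is bounded. The sources inside give at most $C\int_{-1}^t(t-s)^{-1/2}(-s)^{-2b}ds$. This is bounded if $b<1/4$, and it is at most $C(-t)^{-(2b-1/2)}$ if $b>1/4$. If $b=1/4$, we first increase $b$ slightly. Each step doubles $1/2-b$, so after finitely many steps $u$ is bounded near the point.
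\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta,d,\varphi$ from Proposition \ref{many}. Apply Theorem \ref{control} with this $\eta$ and $\mathcal V=\varphi+E_1$. Let $C_*$ be at least $\max(d,d_0)/\sqrt\mu$, and at least the constant $C$ of that theorem. Then the points $y_x=x/\ell$, $x\in X$, are at least $\max(d,d_0)$ apart.

For $\mathbf c\in E_1^X$, let $u^{\mathbf c}$ be the solution given by Theorem \ref{control} for $V_x=\varphi+c_x$. Put
$$e(\mathbf c)=\frac\ell\nu\,u^{\mathbf c}(\ell\,\cdot,T+\tau)-\sum_{x\in X}(\varphi+c_x)(\cdot-y_x).$$
This field is divergence-free, lies in every $H^k$, satisfies $\|e(\mathbf c)\|_\infty\le\eta$, and depends continuously on $\mathbf c$. So $\mathbf c\mapsto(c_x(e(\mathbf c)))_{x\in X}$ is a continuous map of $E_1^X$ into itself. This set is compact, convex and finite-dimensional, and Brouwer's theorem gives a fixed point.

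For this $\mathbf c$, the function
$$(y,t)\longmapsto\frac\ell\nu\,u^{\mathbf c}\big(\ell y,\,T+\tau+(t+1)/\mu\big)$$
solves the unforced equations with viscosity $1$, and it has the datum \eqref{datum} at $t=-1$. By Proposition \ref{many} it is smooth for $t<0$, and its singular set at $t=0$ is $\{y_x:x\in X\}$. This is the assertion of the theorem with $\tau_*=\tau+1/\mu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Alp\"oge and T. Buckmaster, announcement of finite-time blow-up for the unforced Navier--Stokes equations, version of 20 November 2026, as described in \cite{LR1,LR2}.
\bibitem{Ba} B. J. Bayly, Three-dimensional instability of elliptical flow, Phys. Rev. Lett. 57 (1986).
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982).
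\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.
\bibitem{Co} P. Constantin, Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations, Comm. Math. Phys. 104 (1986).
\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.
\bibitem{CC} A. D. D. Craik and W. O. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations, Proc. Roy. Soc. London A 406 (1986).
\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, Phys. Rev. Lett. 66 (1991).
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
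\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995).
\bibitem{HWZ} C. He, Y. Wang and D. Zhou, New $\varepsilon$-regularity criteria of suitable weak solutions of the 3D Navier--Stokes equations at one scale, arXiv:1709.01382.
\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015).
\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, Acta Math. 203 (2009).
\bibitem{Ku} I. Kukavica, The fractal dimension of the singular set for solutions of the Navier--Stokes system, Nonlinearity 22 (2009).
\bibitem{LR1} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{LR2} Z. Lei and X. Ren, Finite-time blowup of Navier--Stokes with Gevrey forcing, arXiv:2612.23519.
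\bibitem{Le} P. G. Lemari\'e-Rieusset, The Navier--Stokes Problem in the 21st Century, CRC Press, 2016.
\bibitem{LCR} Y. Lu, R. Chi and W. Ren, An $\varepsilon$-regularity criterion at one scale for 3-D Navier--Stokes equations and improved upper bound on the box dimension of the interior singular set, arXiv:2610.17569.
\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990).
\bibitem{OAI} OpenAI, manuscript on finite-time blow-up for the Navier--Stokes equations with smooth forcing, September 2026.
\bibitem{Os} V. I. Oseledets, On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism, Russian Math. Surveys 44 (1989).
\bibitem{RS} J. C. Robinson and W. Sadowski, Almost-everywhere uniqueness of Lagrangian trajectories for suitable weak solutions of the three-dimensional Navier--Stokes equations, Nonlinearity 22 (2009).
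\bibitem{WY} Y. Wang and M. Yang, Improved bounds for box dimensions of potential singular points to the Navier--Stokes equations, arXiv:1812.00900.
\end{thebibliography}
\end{document}
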